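\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dm}{D_{\mathrm{mon}}}

\title{Teleportation of qudits on arbitrary graphs\\ via discrete time quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study teleportation by a two-step quantum walk with two coins on an arbitrary finite graph, where the sender measures the position and her coin separately. We give a necessary and sufficient condition for deterministic teleportation in every dimension. For qutrits we classify all edge-labelled graphs of maximum degree three, which covers cycled-paths of every length. On a general graph, the largest dimension that can be teleported from a vertex lies between $\lfloor h/(2+\ln h)\rfloor$ and $h$, where $h$ is a local degree parameter that exceeds the minimum degree. The lower bound is asymptotically sharp when the recovery operators are permutations with phases. With many coins, every graph teleports a state of dimension $\deg v+1$ from any vertex $v$.
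\end{abstract}

\section{Introduction}

Quantum teleportation was introduced by Bennett et al.\ \cite{Bennett} in 1993. It moves an unknown state between two parties by means of shared entanglement, a joint measurement and a classical message.

A discrete time quantum walk (DTQW) on a graph \cite{AAKV} entangles the position of a walker with a coin. With several coins \cite{BCA}, different parties can steer the same walker. Wang, Shang and Xue \cite{WSX} showed that two steps of such a walk can perform teleportation.

In their scheme the sender, Alice, takes one step with the coin that holds the unknown state. The receiver, Bob, takes one step with his own coin. Alice then measures the position and her coin \emph{separately}, and Bob corrects his coin. No joint measurement is made, and for this reason the outcome depends on the graph.

Wang et al.\ treated the line, the $4$-cycle, complete graphs with loops and a family of regular circulant graphs, and asked which other graphs can be used. Later work covered longer walks on these families \cite{Shang} and finite lines and cycles \cite{Yang}. Yamagami, Segawa and Konno \cite{YSK} found all coins and projective measurements that work for a qubit on the line.

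Soni, Choudhary and Singh \cite{SCS} proposed a qutrit scheme on an irregular graph with ten vertices, the cycled-path. They asked for extensions to arbitrary length and to many steps and coins. Their calculation does not give teleportation as it stands. The shift is not unitary, and for the outcome $(\ket1,\ket{f_0})$ Bob is left with $a_1\ket0+(a_0+a_2)\ket1$, which does not determine $a_0,a_1,a_2$.

To our knowledge, all earlier results concern particular families of graphs. We treat arbitrary graphs.
\begin{itemize}
\item \emph{Criterion.} Theorem~\ref{thm:crit} characterizes deterministic teleportation for every graph, dimension, pair of coins and pair of measurements.
\item \emph{Qutrits.} Theorem~\ref{thm:qutrit} decides every labelled graph of maximum degree three. It gives a deterministic scheme on cycled-paths of every length. It also shows that a graph can teleport a qutrit from $v$ exactly when $v$ has two neighbours that are not leaves.
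\item \emph{All dimensions.} Theorem~\ref{thm:dim} determines, for every graph and starting vertex, the largest teleportable dimension up to a logarithmic factor. For recovery operators of the kind used in \cite{WSX}, that factor is necessary and we find its leading constant.
\item \emph{Many coins.} Theorem~\ref{thm:many} gives the exact success probability when Bob has many coins, and a deterministic scheme on every graph.
\end{itemize}

\section{Mathematical preliminaries}

Throughout, $d\ge2$ and $\omega=e^{2\pi i/d}$. We write $Z\ket k=\omega^k\ket k$ and $X\ket k=\ket{k+1\bmod d}$. A \emph{scaled unitary} is a scalar multiple, possibly zero, of a unitary matrix. A matrix is \emph{monomial} if it has exactly one nonzero entry in each row and column.

\subsection{Initial quantum state}
Particle $A_1$ is the position of the walker. Particles $A_2$ and $B$ are the $d$-dimensional coins of Alice and Bob. The walk starts at a vertex $v$ in the state
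\[
\ket{\phi_0}=\ket v\otimes\ket\psi\otimes\ket0,\qquad \ket\psi=\sum_{k=0}^{d-1}a_k\ket k ,
\]
where $\ket\psi$ is unknown.

\subsection{Graph representation}
Let $G=(V,E)$ be a finite simple graph. We write $N(u)$ for the set of neighbours of $u$, and $N[u]=N(u)\cup\{u\}$. A \emph{$d$-labelling} is a list of permutations $\pi_0,\dots,\pi_{d-1}$ of $V$ with $\pi_j(u)\in N[u]$ for all $j$ and $u$. Thus label $j$ either moves the walker along an edge or leaves it in place, which we call a loop.

The labelling is \emph{full} if every directed edge carries exactly one label. A vertex $u$ then has $d-\deg u$ loops.

If $d$ is at least the maximum degree, form a bipartite multigraph $\widehat G$ with two copies $u^+,u^-$ of each vertex. It has an edge $u^+w^-$ for each directed edge $u\to w$, and $d-\deg u$ edges $u^+u^-$. Full labellings correspond to proper $d$-edge-colourings of $\widehat G$. They exist by K\"onig's theorem, which says that a $d$-regular bipartite multigraph splits into $d$ perfect matchings.

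\subsection{Conditional shift operator}
The shift is
\[
S=\sum_{j=0}^{d-1}\sum_{u\in V}\ket{\pi_j(u)}\bra u\otimes\ket j\bra j .
\]
An operator of this form is unitary exactly when every $\pi_j$ is a permutation.

\subsection{Coin and evolution operators}
One step applies a position-independent unitary to one coin, and then $S$ to the position and that coin. Alice's coin operator $C_A$ only rotates the unknown state, so we take $C_A=I$. Bob's coin operator $C_B$ is arbitrary, and we write $C_B\ket0=\sum_j\beta_j\ket j$.

\subsection{Measurement basis for particles}
Alice measures $A_1$ with a POVM $\{\ket m\bra m\}$ and $A_2$ with a POVM $\{\ket f\bra f\}$. Rank-one elements lose no generality, since any POVM can be refined. We write $m(w)=\langle m|w\rangle$ and $f(k)=\langle f|k\rangle$, so that
\begin{equation}\label{eq:povm}
\sum_m\overline{m(w)}\,m(w')=\delta_{w,w'},
\end{equation}
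and likewise for $f$. Any family with $\sum\ket m\bra m\le I$ can be completed to a POVM.

The \emph{Fourier scheme} takes $C_B=F_d$, so that $\beta_j=d^{-1/2}$, and measures $A_2$ in the basis $\ket{f_s}=d^{-1/2}\sum_k\omega^{sk}\ket k$.

\subsection{Recovery operators}
An outcome leaves Bob with a vector $K\ket\psi$, where $K$ is linear. It is \emph{successful} if some unitary $\mathcal R$ makes $\mathcal RK\ket\psi$ proportional to $\ket\psi$ for all $\psi$. This means that $\mathcal RK$ is a scalar, so an outcome is successful exactly when $K$ is a scaled unitary. Its probability then does not depend on $\psi$. A scheme is \emph{deterministic} if all outcomes are successful.

\section{Quantum teleportation scheme via 2-step DTQWs with two coins on arbitrary graphs}

\subsection{Quantum communication protocol}
\begin{enumerate}
\item Alice takes one step with $A_2$. The state becomes $\sum_ka_k\ket{u_k}\ket k\ket0$, where $u_k=\pi_k(v)$.
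\item Bob takes one step with $B$. The final state is
\[
\sum_{k,j}a_k\beta_j\ket{T(k,j)}\ket k\ket j,\qquad T(k,j)=\pi_j(u_k).
\]
We call the $d\times d$ array $T$ the \emph{table} of the walk.
\item Alice measures $A_1$ and $A_2$, and sends the outcomes $(m,f)$ to Bob.
\item Bob applies a recovery operator that depends on $(m,f)$.
\end{enumerate}
Let $M_m$ be the matrix whose $(k,j)$ entry is $m(T(k,j))$. After step 3 Bob holds $K_{m,f}\ket\psi$, where
\begin{equation}\label{eq:K}
K_{m,f}=\diag(\beta)\,M_m^{\mathsf T}\,\diag(f).
\end{equation}

The case of the line in the next theorem corresponds to the main result of \cite{YSK}. The underlying principle is that of Gregoratti and Werner \cite{GW}: a channel can be corrected by measuring its environment exactly when it is a mixture of unitaries.

\begin{theorem}\label{thm:crit}
The scheme is deterministic if and only if
\begin{enumerate}
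\item[(i)] $|\beta_j|^2=1/d$ for all $j$;
\item[(ii)] for each $f$, the modulus $|f(k)|$ does not depend on $k$;
\item[(iii)] every $M_m$ is a scaled unitary.
\end{enumerate}
In that case the $u_k$ are distinct, and no vertex is repeated in a row or column of $T$.
\end{theorem}

\begin{proof}
Sufficiency is immediate from \eqref{eq:K}. Conversely, suppose that $K_{m,f}^\dagger K_{m,f}=K_{m,f}K_{m,f}^\dagger=p_{m,f}I$ for all outcomes, so that $\sum p_{m,f}=1$.

Each $\pi_j$ is injective, so $T(k,j)=T(l,j)$ exactly when $u_k=u_l$. By \eqref{eq:povm},
\[
\sum_m\bra kK_{m,f}^\dagger K_{m,f}\ket l=\overline{f(k)}f(l)\,\delta_{u_k,u_l}.
\]
This is a scalar matrix for each $f$. Its diagonal gives (ii). Its other entries, for any $f\ne0$, show that the $u_k$ are distinct. Hence the entries of each column of $T$ are distinct. Next,
\[
\delta_{j,j'}=\sum_{m,f}\bra jK_{m,f}K_{m,f}^\dagger\ket{j'}=\beta_j\overline{\beta_{j'}}\;\#\{k:T(k,j)=T(k,j')\}.
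\]
Taking $j=j'$ gives (i). Taking $j\neq j'$ then shows that no row has a repeated entry. Finally, (iii) follows from (i), (ii) and \eqref{eq:K}.
\end{proof}

So if any deterministic scheme exists for a given table, then a deterministic Fourier scheme exists. In the Fourier scheme $K_{m,f_s}=d^{-1}M_m^{\mathsf T}Z^{-s}$. If $M_mM_m^\dagger=\lambda_mI$ with $\lambda_m>0$, the recovery operator is $\lambda_m^{-1/2}Z^s\overline{M_m}$. The total success probability is
\begin{equation}\label{eq:P}
P=\frac1d\sum_{m\text{ successful}}\lambda_m .
\end{equation}
Permuting the rows or columns of $T$ affects neither (iii) nor \eqref{eq:P}.

The next lemma abstracts the measurements of \cite{WSX}. Latin squares play the same role in Werner's teleportation schemes \cite{Werner}.

\begin{lemma}\label{lem:colour}
Suppose the vertices occurring in $T$ can be given $d$ colours so that each row and each column contains each colour once. Then there is a deterministic Fourier scheme with projective measurements and monomial recovery operators.
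\end{lemma}

\begin{proof}
On the span of each colour class $W$, measure in a Fourier basis of dimension $|W|$. Measure the remaining vertices individually; they have amplitude zero. For a basis vector $m$ belonging to $W$, the matrix $M_m$ is monomial and its nonzero entries have modulus $|W|^{-1/2}$.
\end{proof}

Suppose the labelling is full and the $u_k$ are distinct. Then $v$ occurs exactly once in each row of $T$, and these occurrences lie in different columns. After permuting columns we may assume that $T(k,k)=v$ for all $k$.

\begin{proposition}\label{prop:regular}
Let $G$ be $d$-regular with a full $d$-labelling, and use the Fourier scheme.
\begin{enumerate}
\item[(a)] Success probability $1/d$ is always attainable.
\item[(b)] If $v$ lies on no $4$-cycle, success probability $1$ is attainable.
\item[(c)] Let $d\ge4$ and let $G$ be the complete graph on $\mathbb Z_{d+1}$, with labels $y\mapsto y+s$ for $s\neq0$. The optimal success probability is $d/(d-2)^2$. Hence (a) is asymptotically sharp.
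\end{enumerate}
\end{proposition}

\begin{proof}
(a) The outcome $\ket m=\ket v$ has $M_m=I$.

(b) A vertex $w\ne v$ in rows $k\neq l$ would give the $4$-cycle $v\,u_k\,w\,u_l$. So the off-diagonal entries are distinct. Give $T(k,j)$ the colour $j-k\bmod d$ and apply Lemma~\ref{lem:colour}.

(c) Take $v=0$, so that $T(s,t)=s+t$ for $s,t\neq0$. Put $c(x)=\sum_ym(y+x)\overline{m(y)}$. Then
\[
(M_mM_m^\dagger)_{s,s'}=c(s-s')-m(s)\overline{m(s')}.
\]
Let $m$ be successful. The diagonal entries show that $|m(s)|$ has a common value $\rho_m$ for $s\ne0$, and that $\lambda_m=|m(0)|^2+(d-1)\rho_m^2$. The off-diagonal entries give $m(s+1)\overline{m(s)}=c(1)$ for $1\le s\le d-1$. Hence $|c(1)|=\rho_m^2$, and the definition of $c(1)$ becomes
\[
c(1)=(d-1)c(1)+m(1)\overline{m(0)}+m(0)\overline{m(d)}.
\]
Therefore $(d-2)\rho_m\le2|m(0)|$. Since $\sum_m|m(0)|^2=1$, equation \eqref{eq:P} gives
\[
P\le\frac1d\Big(1+\frac{4(d-1)}{(d-2)^2}\Big)=\frac d{(d-2)^2}.
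\]

For equality, let $\kappa^2=4/((d+1)(d-2)^2)$. For each character $\chi$ of $\mathbb Z_{d+1}$, put $m(0)=\kappa(1-d/2)$ and $m(s)=\kappa\chi(s)$ for $s\neq0$. Up to diagonal unitaries and a column permutation, $M_m=\kappa(J-\frac d2I)$, where $J$ is the all-ones matrix. This is a scaled unitary, since $J-\frac d2I$ has eigenvalues $\pm d/2$. The sum $\sum\ket m\bra m$ is diagonal, with entry $1$ at $0$ and $4/(d-2)^2\le1$ elsewhere. So the family extends to a POVM and attains the bound.
\end{proof}

\subsection{Qutrit teleportation on graphs of maximum degree three}
Call $v$ \emph{admissible} if $v$ and all its neighbours have degree at least $2$. A \emph{tie} is a $2\times2$ subarray of $T$ of the form
$\left(\begin{smallmatrix}v&w\\w&v\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}w&v\\v&w\end{smallmatrix}\right)$.

\begin{theorem}\label{thm:qutrit}
Let $G$ have maximum degree at most $3$, and consider full $3$-labellings.
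\begin{enumerate}
\item[(a)] If $v$ is not admissible, no scheme is deterministic.
\item[(b)] If $v$ is admissible, a given labelling has a deterministic scheme unless its table has a tie and exactly five distinct vertices. In that exceptional case no scheme is deterministic, and the optimal Fourier scheme succeeds with probability $2/3$.
\item[(c)] If $v$ is admissible, some full labelling has a deterministic scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\deg v\le1$, two of the $u_k$ equal $v$. If $v$ has a leaf neighbour, that leaf is some $u_k$, and its two loops repeat an entry in row $k$. Theorem~\ref{thm:crit} excludes both cases.

(b) Rows and columns of $T$ now have distinct entries, and we put $v$ on the diagonal. Consider two off-diagonal cells with different values of $j-k\bmod3$. Either they share a row or a column, or they are transposes of each other. So if there is no tie, the colouring by $j-k$ is well defined and Lemma~\ref{lem:colour} applies.

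If there is a tie, we may write
\[
T=\begin{pmatrix}v&w&c\\w&v&b\\b'&c'&v\end{pmatrix}.
\]
The only possible equalities among $v,w,b,c,b',c'$ are
\[
\text{(I)}\quad c=b',\ \ b=c';\qquad\qquad\text{(II)}\quad b=b',\ \ c=c'.
\]
An equality from (I) cannot hold together with one from (II), because $b\ne c$ and $b'\ne c'$. So $T$ has five distinct vertices exactly when one equality holds and its partner fails.

\emph{Zero or two equalities.} For $\varepsilon=\pm1$ and $|z|=1$, let
\[
M(\varepsilon,z)=\begin{pmatrix}-\frac12&\varepsilon&\bar z\\ \varepsilon&-\frac12&\varepsilon\bar z\\ z&\varepsilon z&-\frac12\end{pmatrix}.
\]
This is $J-\frac32I$ conjugated by $\diag(1,\varepsilon,z)$, so it is a scaled unitary. Let $(\varepsilon,z)$ run over the group
\[
H=\begin{cases}\{\pm1\}\times\{\pm1,\pm i\}&\text{if no equality holds},\\ \{\pm1\}\times\{\pm1\}&\text{if both equalities (I) hold},\\ \{(z^2,z):z^4=1\}&\text{if both equalities (II) hold}.\end{cases}
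\]
In each case equal vertices of $T$ receive equal entries. So $M_m=|H|^{-1/2}M(\varepsilon,z)$ defines $|H|$ vectors $m$. Distinct vertices receive multiples of distinct characters of $H$. By orthogonality of characters, $\sum\ket m\bra m$ is diagonal, with entry $\frac14$ at $v$ and $1$ at the other vertices of $T$. Adding the successful vector $\frac{\sqrt3}2\ket v$ gives a deterministic scheme.

\emph{Exactly one equality.} Let $m$ be successful in the Fourier scheme. The rows and columns of $M_m$ all have the same norm. This forces $m(w),m(b),m(c),m(b'),m(c')$ to have a common modulus $\rho_m$. Orthogonality of the first two rows, and of the first two columns, gives
\[
m(c)\overline{m(b)}=-2\operatorname{Re}\big(m(v)\overline{m(w)}\big)=m(b')\overline{m(c')}.
\]
These numbers are real, so $m(c)=\varepsilon m(b)$ and $m(b')=\varepsilon m(c')$ for one sign $\varepsilon$. Consequently
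\[
m(c)=m(b')\iff m(b)=m(c'),\qquad m(b)=m(b')\iff m(c)=m(c').
\]
Let $p\ne q$ be the two vertices in the partner equality that fails. We have shown that $m(p)=m(q)$ for every successful $m$. By \eqref{eq:povm}, $\sum_m|m(p)+m(q)|^2=2$, so $\sum\rho_m^2\le\frac12$ over successful $m$. Thus
\[
P=\tfrac13\sum\big(|m(v)|^2+2\rho_m^2\big)\le\tfrac23 .
\]
By Theorem~\ref{thm:crit}, no other choice of coin or measurement is deterministic.

To attain $2/3$, take the $|H|$ vectors constructed for the case where the partner equality also holds, and multiply them by $1/\sqrt2$. Their sum $\sum\ket m\bra m$ has the block $\frac12J$ on $\{p,q\}$, the entry $\frac18$ at $v$, and the entry $\frac12$ at the two other vertices. Add $\sqrt{7/8}\,\ket v$ and complete the family to a POVM.

(c) Start with any full labelling, and suppose it is exceptional. In each of the four possible cases the rows of $T$, as sets, are
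\[
\{v,w,p\},\qquad\{v,w,w'\},\qquad\{v,w',q\},
\]
with five distinct vertices and with the tie between the first two rows. Let $y_0,y_1,y_2$ be the corresponding vertices $u_k$. We modify the edge-colouring of $\widehat G$ by a Kempe chain.

Let $Q$ be the subgraph induced on $y_0^+,y_1^+,y_2^+,v^-,w^-,w'^-$. Exactly four edges leave $Q$. They are $e_p=y_0^+p^-$, $e_q=y_2^+q^-$, and the third edges $e_w,e_{w'}$ at $w^-,w'^-$.

The tie says that the cycle $y_0^+v^-y_1^+w^-$ uses two colours. So $e_p$, $e_w$, $y_1^+w'^-$ and $y_2^+v^-$ all have the third colour, which we call $0$. Both $e_q$ and $e_{w'}$ then have the colour that differs from $0$ and from the colour of $y_2^+w'^-$. We call this colour $1$.

Leave $Q$ along $e_p$, and follow the path with alternating colours $0,1$ until it first returns to $Q$. It crosses $0$-edges from $+$ to $-$ and $1$-edges from $-$ to $+$. So it returns along $e_w$ or $e_q$. Exchange the two colours on this path. The colouring stays proper outside $Q$, and the colours of $(e_p,e_w,e_q,e_{w'})$ become $(1,1,1,1)$ or $(1,0,0,1)$.

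Recolour the edges inside $Q$ by the first or second array below, respectively. Rows are indexed by $y_0,y_1,y_2$ and columns by the colours $0,1,2$:
\[
\begin{pmatrix}v&p&w\\w&v&w'\\w'&q&v\end{pmatrix},\qquad
\begin{pmatrix}v&p&w\\w'&w&v\\q&v&w'\end{pmatrix}.
\]
In both cases the colouring of $\widehat G$ is proper. Up to the order of its rows, the new table is the array shown, and it has no tie. Part (b) applies.
\end{proof}

\begin{corollary}\label{cor:qutrit}
Let $G$ be any graph. Some $3$-labelling, not necessarily full, teleports a qutrit deterministically from $v$ if and only if $v$ has two neighbours that are not leaves.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:crit}, $N[v]$ must contain three vertices $u_k$ with $|N[u_k]|\ge3$, and at least two of them are neighbours of $v$. Conversely, keep the edges from $v$ to two such neighbours and one further edge at each of them. This subgraph has maximum degree at most $3$, and $v$ is admissible in it. Apply Theorem~\ref{thm:qutrit}(c).
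\end{proof}

\subsection{Cycled-paths of arbitrary length}
The cycled-path $G_n$ consists of the path $0,1,\dots,3n+1$ and vertices $z_0,\dots,z_{n-1}$, where $z_i$ is adjacent to $3i+1$ and $3i+3$. The graph of \cite{SCS} is $G_2$, with $z_0=8$ and $z_1=9$.

\begin{corollary}
For every $n\geq1$ and every full $3$-labelling of $G_n$, a qutrit can be teleported deterministically from $v$ if and only if $v\notin\{0,1,3n,3n+1\}$.
\end{corollary}

\begin{proof}
The four excluded vertices are the inadmissible ones. By symmetry, it remains to consider $v=3i+2$, and $v=3i+3$ with $i\le n-2$. In the first case the vertices of $T$ are $3i,\dots,3i+4$ and $z_i$. In the second they are $3i+1,3i+2,3i+3,3i+5,z_i,z_{i+1}$. There are six in both cases, so Theorem~\ref{thm:qutrit}(b) applies.
\end{proof}

In particular, the starting vertex $1$ used in \cite{SCS} fails for every full labelling. For an explicit scheme on $G_2$, take $v=3$ and
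\[
\pi_0=(1\,2)(3\,8)(4\,5)(6\,9),\qquad\pi_1=(0\,1)(2\,3)(4\,9)(6\,7),\qquad\pi_2=(1\,8)(3\,4)(5\,6).
\]
The final state of the Fourier scheme is
\[
\tfrac1{\sqrt3}\Big[a_0\big(\ket{300}+\ket{801}+\ket{102}\big)+a_1\big(\ket{110}+\ket{311}+\ket{212}\big)+a_2\big(\ket{520}+\ket{921}+\ket{322}\big)\Big].
\]
The colour classes are $\{3\}$, $\{8,2,5\}$ and $\{1,9\}$. Table~\ref{tab} lists the resulting measurement and recovery operators.

\begin{table}[ht]
\centering
\caption{Deterministic scheme on $G_2$. Here $r,s\in\{0,1,2\}$, and each probability is summed over $s$.}\label{tab}
\begin{tabular}{llll}
\toprule
Outcome on $A_1$&Outcome on $A_2$&Probability&Recovery operator\\
\midrule
$\ket3$&$\ket{f_s}$&$1/3$&$Z^s$\\
$(\ket8+\omega^r\ket2+\omega^{2r}\ket5)/\sqrt3$&$\ket{f_s}$&$1/9$ for each $r$&$Z^{r+s}X^{-1}$\\
$(\ket1\pm\ket9)/\sqrt2$&$\ket{f_s}$&$1/6$ for each sign&$\diag(1,1,\pm1)\,Z^sX$\\
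\bottomrule
\end{tabular}
\end{table}

\subsection{The largest teleportable dimension of a graph}
Let $D(v)$ be the largest $d$ for which some $d$-labelling of $G$ has a deterministic scheme from $v$, or $1$ if there is none. Define $\Dm(v)$ in the same way, allowing only monomial recovery operators. These include all generalized Pauli operators.

Let $h(v)$ be the largest $h$ such that $N[v]$ contains $h$ vertices $u$ with $|N[u]|\ge h$. If $G$ has minimum degree $\delta$, then $\delta+1\le h(v)\le\deg v+1$.

The probabilistic arguments below adapt those used for the domatic number by Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS}.

\begin{theorem}\label{thm:dim}
\leavevmode
\begin{enumerate}
\item[(a)] For every graph and every vertex $v$, with $h=h(v)$,
\[
\Big\lfloor\frac h{2+\ln h}\Big\rfloor\le\Dm(v)\le D(v)\le h .
\]
Every $d$ with $2\le d\le h/(2+\ln h)$ is attained with projective measurements.
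\item[(b)] For every $\epsilon>0$ there are graphs of arbitrarily large minimum degree in which every vertex satisfies $\Dm(v)\le(1+\epsilon)\,h(v)/\ln h(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) In a deterministic scheme the $u_k$ are $d$ distinct vertices of $N[v]$, and row $k$ consists of $d$ distinct vertices of $N[u_k]$. Hence $d\le h$.

Now let $2\le d\le h/(2+\ln h)$. Then $\ln h>1$ and $(h-2d)/\ln h\ge d$. Choose a set $U=\{u_0,\dots,u_{d-1}\}\subseteq N(v)$ with $|N[u_k]|\ge h$ for all $k$. Each $u_k$ has at least $h-d-1$ neighbours outside $U\cup\{v\}$.

Colour the vertices outside $U\cup\{v\}$ independently and uniformly with $L=\lfloor(h-d-1)/\ln h\rfloor\ge2$ colours. Call a colour \emph{good} if every $u_k$ has a neighbour of that colour. A given colour fails to be good with probability at most
\[
d\,(1-1/L)^{h-d-1}\le d\,e^{-(h-d-1)/L}\le d/h .
\]
The expected number of good colours is therefore at least
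\[
L\Big(1-\frac dh\Big)\ge\frac{h-2d-1}{\ln h}-1>d-2 .
\]
So some colouring has at least $d-1$ good colours. Name $d-1$ of them $1,\dots,d-1$, and give $v$ the new colour $0$.

For each $k$ and $j$, let $T(k,j)$ be a neighbour of $u_k$ with colour $j-k\bmod d$. For fixed $j$ these vertices have different colours and lie outside $U$. So the transpositions $(u_k\ T(k,j))$, $0\le k<d$, are disjoint. Let $\pi_j$ be their product. These permutations form a $d$-labelling. Since $T(k,k)=v$, we have $\pi_k(v)=u_k$, so its table is $T$. Lemma~\ref{lem:colour} completes the proof.

(b) Fix small $p,\eta>0$, and let $G$ be the random graph on $n$ vertices with edge probability $p$. By the Chernoff bound, with probability $1-o(1)$ all degrees, and hence all $h(v)$, are $(1+o(1))pn$. Put
\[
\tau=\Big\lfloor\frac{(1-\eta)\ln n}{-\ln(1-p)}\Big\rfloor,\qquad q=\Big\lceil\frac n{(\ln n)^4}\Big\rceil .
\]
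A \emph{cover} of $U\subseteq V$ is a set that meets $N[u]$ for every $u\in U$. Call it \emph{small} if it has at most $\tau$ vertices.

We claim that, with probability $1-o(1)$, no set $U$ with $|U|\ge n/(\ln n)^2$ has $q$ disjoint small covers. Fix $U$ and $q$ disjoint sets of size at most $\tau$. Since $q\tau=o(|U|)$, at least $|U|/2$ vertices of $U$ lie outside all these sets. Each such vertex has a neighbour in a given set with probability at most $1-(1-p)^\tau\le1-n^{\eta-1}$. These events involve disjoint sets of edges, so they are independent. Thus all $q$ sets are covers with probability at most
\[
\exp\big(-\tfrac12n^{\eta-1}q|U|\big)\le\exp\big(-\tfrac12n^{1+\eta}/(\ln n)^6\big).
\]
There are at most $2^n(q+1)^n=e^{O(n\ln n)}$ choices of $U$ and the sets. This proves the claim.

Take a graph with both properties, and a deterministic scheme with monomial recovery operators and $d\ge n/(\ln n)^2$. Smaller $d$ already satisfy the required bound. By Theorem~\ref{thm:crit} and \eqref{eq:K}, each nonzero $M_m$ is monomial, with nonzero entries of modulus $\sqrt{\lambda_m}$.

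Let $W_m$ be the set of vertices of $T$ on which $m$ is nonzero. It meets every row, so it is a cover of $U=\{u_0,\dots,u_{d-1}\}$. By \eqref{eq:P} and \eqref{eq:povm},
\[
\sum_m\lambda_m=d,\qquad\sum_{m:\,w\in W_m}\lambda_m\le1\quad\text{for every }w\in V.
\]
Summing the second relation over $V$ shows that the outcomes with $|W_m|>\tau$ have total weight at most $n/\tau$. A maximal disjoint family of small sets $W_m$ has fewer than $q$ members, and every small $W_m$ meets its union. So the remaining outcomes have total weight at most $q\tau$. Hence
\[
d\le\frac n\tau+q\tau=(1+o(1))\,\frac{-\ln(1-p)}{p(1-\eta)}\cdot\frac{h(v)}{\ln h(v)} .
\]
The constant factor tends to $1$ as $p,\eta\to0$.
\end{proof}

\section{Quantum teleportation scheme with many steps and many coins}
Extra coins remove the obstructions found above. Fix any $d$-labelling in which the $u_k$ are distinct. Alice takes her step as before. Bob now has $t$ coins and takes one step with each.

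For a word $x=(j_1,\dots,j_t)$, write $\pi_x=\pi_{j_t}\cdots\pi_{j_1}$. Bob prepares his coins in the state $\sum_x\sqrt{\mu(x)}\ket x$, where $\mu$ is a probability distribution. Independent Fourier coins give the uniform distribution. Put
\[
p_k(w)=\mu\{x:\pi_x(u_k)=w\}.
\]
Alice measures $A_1$ in the vertex basis and $A_2$ in the Fourier basis. In this section Bob may also apply a filter that announces whether it has succeeded, as in conclusive teleportation \cite{MH}.

\begin{theorem}\label{thm:many}
The optimal probability that Bob recovers $\ket\psi$ exactly is
\[
P_t=\sum_{w\in V}\min_kp_k(w).
\]
Moreover, there are $t_0\ge1$ and $\gamma>0$, depending only on the labelling, such that for all $t\ge t_0$:
\begin{enumerate}
\item[(a)] some state of Bob's coins gives $P_t=1$;
\item[(b)] independent Fourier coins give $P_t\ge1-(1-\gamma)^{\lfloor t/t_0\rfloor}$.
\end{enumerate}
\end{theorem}

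\begin{proof}
Let $\ket{b_{k,w}}$ be the normalized part of Bob's prepared state supported on the words with $\pi_x(u_k)=w$. For fixed $w$ and different $k$ these sets of words are disjoint, because $\pi_x$ is injective. So the vectors $\ket{b_{k,w}}$ with $p_k(w)>0$ are orthonormal. The outcome $(w,f_s)$ acts as
\[
K=\frac1{\sqrt d}\sum_k\omega^{-sk}\sqrt{p_k(w)}\,\ket{b_{k,w}}\bra k .
\]
Let $p_*=\min_kp_k(w)$. If $p_*>0$, the contraction
\[
\mathcal R=\sum_k\omega^{sk}\sqrt{p_*/p_k(w)}\,\ket k\bra{b_{k,w}}
\]
satisfies $\mathcal RK=\sqrt{p_*/d}\,I$. Conversely, the successful Kraus operators $\mathcal R_i$ of any filter satisfy $\mathcal R_iK=c_iI$ and $\sum_i\mathcal R_i^\dagger\mathcal R_i\le I$. Then $\sum_i|c_i|^2I\le K^\dagger K$, so $\sum_i|c_i|^2\le p_*/d$. Summing over $s$ and $w$ gives the formula for $P_t$.

Let $\Gamma_t$ be the set of permutations $\pi_x$ with $x$ of length $t$. Since $\Gamma_t\pi_k\subseteq\Gamma_{t+1}$, the sequence $|\Gamma_t|$ is nondecreasing. It is bounded by $|V|!$, so it is constant from some $t_0$ on. For $t\ge t_0$ we then have $\Gamma_t\pi_k=\Gamma_{t+1}$ for every $k$.

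(a) Choose one word for each element of $\Gamma_t$, and let $\mu$ be uniform on these words. Then $\pi_x\pi_k$ is uniform on $\Gamma_{t+1}$ for every $k$. So the law $p_k$ of $\pi_x\pi_k(v)$ is a distribution $\bar p$ that does not depend on $k$. Hence $P_t=1$.

(b) We use Doeblin's minorization argument. A uniform word of length $t_0$ gives each element of $\Gamma_{t_0}$ probability at least $d^{-t_0}$. So its permutation can be sampled by drawing uniformly from $\Gamma_{t_0}$ with probability $\gamma=|\Gamma_{t_0}|\,d^{-t_0}$, and from some other distribution otherwise.

A uniform word of length $t$ contains $\lfloor t/t_0\rfloor$ independent blocks of length $t_0$. Suppose one block is drawn uniformly from $\Gamma_{t_0}$, and condition on the rest of the word. The product is then uniform on a translate $g\Gamma_{t_0}g'\subseteq\Gamma_t$. This translate equals $\Gamma_t$, since the two sets have the same size. Therefore $p_k(w)\ge\big(1-(1-\gamma)^{\lfloor t/t_0\rfloor}\big)\bar p(w)$ for all $k$ and $w$, which gives (b).
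\end{proof}

Take as labels the identity and the transpositions $(v\ u)$ for $u\in N(v)$. Theorem~\ref{thm:many}(a) then teleports a state of dimension $\deg v+1$ from any vertex $v$ of any graph. A larger $d$ would force two of the $u_k$ to coincide, and $K$ would have a kernel. The theorem also applies to every full $3$-labelling of the cycled-path with starting vertex $1$.

The number $t_0$ may be large, but full labellings have a simple explicit bound. For Fourier coins, $p_k$ is the $t$-step distribution of the classical random walk with the symmetric transition matrix $\frac1d\sum_j\pi_j$. Suppose that all but one of its eigenvalues have modulus at most $\theta<1$. Then $|p_k(w)-1/|V||\le\theta^t$, and so $P_t\ge1-|V|\theta^t$.

\section{Conclusion and future scope}
Two-step teleportation is governed by the table $T$: it is deterministic when the position measurement turns $T$ into scaled unitary matrices. This criterion settles the qutrit problem on graphs of maximum degree three, including all cycled-paths. It also shows that every graph of minimum degree $\delta$ teleports a state of dimension $(1-o(1))\,\delta/\ln\delta$ in two steps. With more coins for Bob, the dimension rises to $\deg v+1$.

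Two questions remain open. First, Theorem~\ref{thm:dim}(b) concerns only monomial recovery operators, and we do not know whether general ones give $D(v)\ge c\,h(v)$ for an absolute constant $c>0$. Second, the labellings in Theorem~\ref{thm:dim}(a) may leave edges unused. For $d\ge4$ we do not know whether every $d$-regular graph has a full labelling with a deterministic two-step scheme. Proposition~\ref{prop:regular}(c) shows that for $d\ge5$ such a labelling cannot be arbitrary.

\section{Data availability}
The work is theoretical and uses no data or numerical computation.

\end{document}
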